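\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{{\mathbb{R}^N}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof of the coupled rearrangement inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec:1}

In this paper, we give a short and self-contained proof of Shibata's strict
inequality for the coupled rearrangement.
To see where the inequality is used, take $N \geq 1$ and $1<q<1+4/N$, and put
\begin{align*}
 E_\alpha &= \inf \left\{ I(u) ;\ u \in H^1(\RN),\ \|u\|_{L^2(\RN)}^2=\alpha \right\}, \\
 I(u) &= \frac12 \int_\RN |\nabla u|^2 dx - \frac{1}{q+1} \int_\RN |u|^{q+1} dx.
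\end{align*}
In the approach of \cite{CL} to orbital stability, minimizing sequences are
shown to be compact up to translations by means of the subadditivity condition
$E_{\alpha+\beta}<E_\alpha+E_\beta$.
In \cite{Sh}, Shibata obtained this condition without scaling.
From two functions $u$ and $v$, he built a function $u \star v$ whose
distribution function is the sum of those of $u$ and $v$.
His main theorem \cite[Theorem 2.4]{Sh} states that
\begin{equation}
\label{eq:main}
 \int_\RN |\nabla (u \star v)|^p dx
 < \int_\RN |\nabla u|^p dx + \int_\RN |\nabla v|^p dx
 \qquad (1 \leq p<\infty)
\end{equation}
if $u,v \in W^{1,p}(\RN) \cap C^1(\RN)$ are positive, vanish at infinity, and
decrease with $|x_1|$.

The proof in \cite{Sh} truncates and translates $u$ and $v$ to separate their
supports, and then relies on two rearrangement theorems.
The P\'olya--Szeg\H{o} inequality for the Steiner rearrangement gives the
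non-strict inequality for each partial derivative.
Duff's multiplicity inequality \cite{Du}, extended to piecewise $C^1$
functions, makes it strict for $\partial_1$.
The strict loss of energy when two separate bumps are rearranged goes back to
Byeon \cite[Proposition 1.4]{By}.
In \cite[Lemma 2]{Ga}, Garrisi computed this loss for $N=1$ and $p=2$ by adding
the inverse functions of two bumps, whose derivatives are assumed to have
finitely many zeros; see also \cite{AB}.
A radial variant of \eqref{eq:main} with $p=2$ is given in \cite[Lemma A.1]{Ik}
and is applied to systems in \cite{GJ}.

Our proof uses no rearrangement theorem and no approximation, and critical
points or flat parts need no separate treatment.
It rests on one identity.
Write $x=(s,y) \in \R \times \R^{N-1}$, and suppose for the moment that $u$ and
$v$ are even in $s$.
On each half-line, $w=u \star v$ merges $u$ and $v$ in the way that one merges
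two sorted lists: by the time $s$, it has consumed a length $a(s)$ of $u$ and a
length $b(s)=s-a(s)$ of $v$.
At the levels attained by both functions, we shall find that
\begin{equation*}
 (2 \partial_s w, \nabla_y w)(s,y)
 = a'(s) \nabla u(a(s),y) + b'(s) \nabla v(b(s),y).
\end{equation*}
The right-hand side is a convex combination.
Convexity of $|\cdot|^p$ gives the inequality, and the factor $2$ makes it strict.

Several ingredients are borrowed.
The functions $a$ and $b$ are a form of the inverse functions in \cite{Ga},
parametrized by length instead of height.
Formula \eqref{eq:minmax} below is the usual description of a level sum
\cite{SV}.
Differentiating the integral of a decreasing rearrangement in a parameter is a
familiar device \cite{MT,ATDL}, and gradient inequalities are derived from
equality in the Hardy--Littlewood inequality in \cite{BCFM}.
We quote no result from these papers. Apart from elementary integration theory,
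we only use Rademacher's theorem: a locally Lipschitz function is
differentiable a.e., and its pointwise gradient is its weak gradient.

Section \ref{sec:2} contains the definition, the theorem and its proof.
In Section \ref{sec:3}, we return briefly to the subadditivity condition.

\section{Rearrangement}
\label{sec:2}

We first recall the coupled rearrangement and state the results.
The proofs follow in the next two subsections.

\subsection{Coupled rearrangement}

We write $x=(s,y)$ with $s \in \R$ and $y \in \R^{N-1}$; if $N=1$, the variable
$y$ is absent. Lebesgue measure on $\R$ is denoted by $\mathcal{L}^1$.
We work with the following condition.
\begin{itemize}
 \item[(M)] $u \in C^1(\RN)$, $u>0$, $\lim_{|x| \to \infty} u(x)=0$, and for each $y$
 the functions $s \mapsto u(s,y)$ and $s \mapsto u(-s,y)$ are non-increasing on
 $[0,\infty)$.
\end{itemize}
Neither evenness in $s$ nor strict monotonicity is required.
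For $u$ and $v$ satisfying (M), the coupled rearrangement $w=u \star v$ of
\cite{Sh} is defined by
\begin{align*}
 \mu(t,y) &= \mathcal{L}^1(\{s \in \R ; u(s,y)>t\}) + \mathcal{L}^1(\{s \in \R ; v(s,y)>t\}), \\
 w(s,y) &= \mathcal{L}^1(\{t>0 ; 2|s|<\mu(t,y)\}).
\end{align*}
It is even in $s$ and non-increasing in $|s|$.

\begin{lemma}
\label{lem:1}
Let $u$ and $v$ satisfy (M). Then $w=u \star v$ has the following properties.
\begin{enumerate}
 \item[(i)] $w$ is positive and locally Lipschitz on $\RN$. For each $y$, we have
 $w(0,y)=\max\{u(0,y),v(0,y)\}$ and $\lim_{s \to \infty} w(s,y)=0$.
 \item[(ii)] $\int_\RN w^r dx = \int_\RN u^r dx + \int_\RN v^r dx$ for $1 \leq r<\infty$.
\end{enumerate}
\end{lemma}

We modify $\nabla w$ by doubling its first component at the levels which both
$u(\cdot,y)$ and $v(\cdot,y)$ exceed. Namely, we put
\begin{equation*}
 m(y)=\min\{u(0,y),v(0,y)\}, \qquad
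 G=\left( (1+\chi_{\{w<m\}}) \partial_s w, \nabla_y w \right).
\end{equation*}
The next theorem contains \eqref{eq:main}.

\begin{theorem}
\label{thm:1}
Let $1 \leq p<\infty$, and let $u,v \in W^{1,p}(\RN)$ satisfy (M).
Then $w=u \star v$ belongs to $W^{1,p}(\RN)$, and
\begin{equation}
\label{eq:thm}
 \int_\RN |\nabla w|^p dx < \int_\RN |G|^p dx
 \leq \int_\RN |\nabla u|^p dx + \int_\RN |\nabla v|^p dx.
\end{equation}
\end{theorem}

\subsection{Proof of Lemma \ref{lem:1}}

We cut $u$ and $v$ into four non-increasing halves. For $s \geq 0$, put
\begin{equation*}
 f_1(s,y)=u(s,y), \quad f_2(s,y)=u(-s,y), \quad
 f_3(s,y)=v(s,y), \quad f_4(s,y)=v(-s,y),
\end{equation*}
and let $\mu_i(t,y)=\mathcal{L}^1(\{s \geq 0 ; f_i(s,y)>t\})$.
The index $i$ always runs from $1$ to $4$, so that $\mu=\sum_i \mu_i$.
For $s \geq 0$ and $t>0$, we have
\begin{equation}
\label{eq:level}
 f_i(s,y)>t \iff s<\mu_i(t,y), \qquad
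 w(s,y)>t \iff 2s<\sum_i \mu_i(t,y).
\end{equation}
The first equivalence holds because $f_i(\cdot,y)$ is continuous and
non-increasing, and the second because $\mu(\cdot,y)$ is right-continuous and
non-increasing.

\begin{proof}[Proof of Lemma \ref{lem:1}]
(i): Let $\Theta=\{\theta \in [0,1]^4 ; \sum_i \theta_i=1\}$.
By \eqref{eq:level}, $w(s,y) \leq t$ if and only if some $\theta \in \Theta$
satisfies $\mu_i(t,y) \leq 2\theta_i |s|$ for all $i$, that is,
$f_i(2\theta_i|s|,y) \leq t$ for all $i$. Hence
\begin{equation}
\label{eq:minmax}
 w(s,y)=\min_{\theta \in \Theta} \max_i f_i(2\theta_i |s|,y).
\end{equation}
On a bounded set, the functions $f_i(2\theta_i|s|,y)$ have a common Lipschitz
constant, and $w$ inherits it.
The formula also gives $w>0$, the value of $w(0,y)$, and
$w(s,y) \leq \max_i f_i(|s|/2,y) \to 0$ as $s \to \infty$.

(ii): By \eqref{eq:level}, $\mathcal{L}^1(\{s \in \R ; w(s,y)>t\})=\mu(t,y)$.
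Multiply by $rt^{r-1}$ and integrate in $t$ and $y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}

The theorem will follow at once from the identity announced in the introduction,
which we now write for the four halves.

\begin{lemma}
\label{lem:2}
For a.e.\ $y$, there are non-decreasing Lipschitz functions
$a_i \colon [0,\infty) \to [0,\infty)$ such that $\sum_i a_i(s)=2s$ and
\begin{equation}
\label{eq:key}
 G(s,y)=\sum_i \frac{a_i'(s)}{2} \, (\nabla f_i)(a_i(s),y)
 \quad \text{for a.e. } s>0.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:1} (i) and the theorems of Rademacher and Fubini, almost every
$y$ has the property that $w$ is differentiable at $(s,y)$ for a.e.\ $s$.
We fix such a $y$, and omit it from the notation when no confusion arises.

\smallskip
\emph{Step 1: the functions $a_i$.}
Let $s \geq 0$ and $t=w(s)$, and write $\mu_i(t-)=\lim_{\tau \uparrow t} \mu_i(\tau)$.
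By \eqref{eq:level}, $\sum_i \mu_i(t) \leq 2s \leq \sum_i \mu_i(t-)$.
So the segment in $\R^4$ from $(\mu_i(t))_i$ to $(\mu_i(t-))_i$, which may be a
single point, contains exactly one point $(a_i(s))_i$ with $\sum_i a_i(s)=2s$.
In particular,
\begin{equation}
\label{eq:between}
 \mu_i(t) \leq a_i(s) \leq \mu_i(\tau) \quad \text{for } 0<\tau<t=w(s).
\end{equation}
Let $\tilde s>s$. If $w(\tilde s)=t$, we move forward on the same segment.
If $w(\tilde s)<t$, then $a_i(s) \leq \mu_i(w(\tilde s)) \leq a_i(\tilde s)$ by
\eqref{eq:between}.
Thus the $a_i$ are non-decreasing. Since their sum is $2s$, they are Lipschitz
and vanish at $0$.

\smallskip
\emph{Step 2: the derivative in $s$.}
By \eqref{eq:level} and \eqref{eq:between}, $f_i \leq t$ on $[a_i(s),\infty)$ and
$f_i \geq t$ on $[0,a_i(s))$.
So $f_i(a_i(s))=t$ if $a_i(s)>0$, and in all cases
\begin{equation*}
 f_i(a_i(s))=\min\{w(s),f_i(0)\}.
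\end{equation*}
Two of the four numbers $f_i(0)$ equal $w(0)$, and the other two equal $m$. Hence
\begin{align}
\notag
 \sum_i \int_0^{a_i(s)} \partial_s f_i \, d\sigma
 &= 2\bigl(w(s)-w(0)\bigr)+2\bigl(\min\{w(s),m\}-m\bigr) \\
\label{eq:ds}
 &= 2\int_0^s (1+\chi_{\{w<m\}}) \partial_s w \, d\sigma.
\end{align}

\smallskip
\emph{Step 3: the derivative in $y$.}
Keep $s$ and the numbers $a_i=a_i(s)$ fixed, and let $z \in \R^{N-1}$ vary.
By \eqref{eq:level} and the layer-cake formula,
\begin{align*}
 2\int_0^s w(\sigma,z) \, d\sigma
 &= \int_0^\infty \min\Bigl\{\sum_i a_i, \sum_i \mu_i(\tau,z)\Bigr\} d\tau \\
 &\geq \int_0^\infty \sum_i \min\{a_i,\mu_i(\tau,z)\} \, d\tau
 = \sum_i \int_0^{a_i} f_i(\sigma,z) \, d\sigma.
\end{align*}
Equality holds at $z=y$. Indeed, by \eqref{eq:between}, either
$a_i \leq \mu_i(\tau,y)$ for all $i$ (when $\tau<t$), or
$a_i \geq \mu_i(\tau,y)$ for all $i$ (when $\tau \geq t$).
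So the difference of the two sides has a minimum at $z=y$.
The local Lipschitz bound and the choice of $y$ allow us to differentiate under
the integral signs there, by dominated convergence. We get
\begin{equation}
\label{eq:dy}
 \sum_i \int_0^{a_i(s)} \nabla_y f_i \, d\sigma = 2\int_0^s \nabla_y w \, d\sigma.
\end{equation}

Together, \eqref{eq:ds} and \eqref{eq:dy} say that
$2\int_0^s G \, d\sigma=\sum_i \int_0^{a_i(s)} \nabla f_i \, d\sigma$ for every
$s \geq 0$.
Since $\nabla f_i$ is continuous and $a_i$ is Lipschitz, differentiation in $s$
gives \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The weights $a_i'/2$ in \eqref{eq:key} are nonnegative and add up to $1$, and
$|G|$ is even in $s$.
By convexity of $|\cdot|^p$ and the substitution $\sigma=a_i(s)$, we have for
a.e.\ $y$
\begin{align*}
 \int_\R |G(s,y)|^p ds
 &\leq \sum_i \int_0^\infty |(\nabla f_i)(a_i(s),y)|^p a_i'(s) \, ds \\
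 &\leq \sum_i \int_0^\infty |\nabla f_i(\sigma,y)|^p d\sigma
 = \int_\R \bigl( |\nabla u(s,y)|^p+|\nabla v(s,y)|^p \bigr) ds.
\end{align*}
Integrating the two ends in $y$, we obtain the second inequality in
\eqref{eq:thm}.
Since $|\nabla w| \leq |G|$, Lemma \ref{lem:1} shows that $w \in W^{1,p}(\RN)$.

Moreover, $|\nabla w|<|G|$ wherever $w<m$ and $\partial_s w \neq 0$.
This set has positive measure, because Lemma \ref{lem:1} (i) gives
\begin{equation*}
 \int_0^\infty \chi_{\{w<m\}} \partial_s w \, ds=-m(y)<0 \quad \text{for every } y.
\end{equation*}
As the integrals in \eqref{eq:thm} are finite, the first inequality follows.
\end{proof}

\begin{remark}
Here $|\cdot|$ is the Euclidean norm, but we only used that $|\xi|^p$ is convex,
even in $\xi_1$, and strictly increasing in $|\xi_1|$.
So the proof applies unchanged to $\sum_j |\xi_j|^p$, the form which results
from adding the inequalities for the partial derivatives as in \cite{Sh}.
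\end{remark}

\begin{remark}
If $u=v$ is even in $s$, then $w(s,y)=u(s/2,y)$ and $G(s,y)=(\nabla u)(s/2,y)$.
The second inequality in \eqref{eq:thm} is then an equality, so the factor $2$
on $\{w<m\}$ cannot be increased.
\end{remark}

\section{Application: the subadditivity condition}
\label{sec:3}

Let $I$ and $E_\alpha$ be as in Section \ref{sec:1}.
For $p=2$, Theorem \ref{thm:1} gives the subadditivity condition with an
explicit gap.

\begin{proposition}
Let $\alpha,\beta>0$. Suppose that $u$ and $v$ are minimizers for $E_\alpha$ and
$E_\beta$ satisfying (M), and put $w=u \star v$. Then
\begin{equation*}
 E_{\alpha+\beta} \leq E_\alpha+E_\beta-\frac32 \int_{\{w<m\}} |\partial_s w|^2 dx
 <E_\alpha+E_\beta.
\end{equation*}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:1} (ii), $\|w\|_{L^2(\RN)}^2=\alpha+\beta$, so
$E_{\alpha+\beta} \leq I(w)$.
By the same lemma, the potential term of $I(w)$ is the sum of those of $I(u)$
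and $I(v)$.
It remains to insert $|G|^2=|\nabla w|^2+3\chi_{\{w<m\}}|\partial_s w|^2$ into
\eqref{eq:thm}.
\end{proof}

\end{document}
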